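\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\KW}{\operatorname{KW}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[The number of fundamental groups]{The number of fundamental groups of simplicial complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
There are $2^{\Theta(n^3)}$ two-dimensional simplicial complexes on $n$ vertices, but they have far fewer fundamental groups. We prove that the number of these groups is $\exp(\Theta(n^{5/2}\log n))$, and that the same is true for the number of homotopy types. The earlier bounds had $n^2$ and $n^3$ in the exponent.

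When the number of triangles is also prescribed, we find the exact leading term of the exponent. In particular, there are $T^{T/2+o(T)}$ groups without free factors whose simplicial complexity is at most $T$. This settles, asymptotically, a counting problem of Babenko, Balacheff and Bulteau.
\end{abstract}

\section{Introduction}\label{sec:intro}

Every finitely presented group is the fundamental group of a finite simplicial complex, and only finitely many groups can be obtained from a given number of vertices. Govc, Marzantowicz, Michalak and Pave\v{s}i\'c \cite{GMMP} listed these groups for at most $8$ vertices. Their list is very short compared to the number of complexes. In this paper we ask how long such a list becomes as the number of vertices grows, and we obtain the following answer:\\[2mm]
{\bf Theorem \ref{thm:vertices}} \emph{The number of isomorphism classes of fundamental groups of connected simplicial complexes on at most $n$ vertices is
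\[
\exp\big(\Theta(n^{5/2}\log n)\big).
\]
The same holds for the number of homotopy types of connected $2$-dimensional complexes on at most $n$ vertices.}

\medskip

The count becomes more precise if we also bound the number of triangles. Call two groups $G,H$ \emph{stably isomorphic} if $G\ast F_r\cong H\ast F_s$ for some free groups $F_r,F_s$ of finite rank. Let $g(n,m)$ be the number of stable isomorphism classes of fundamental groups of connected complexes with at most $n$ vertices and at most $m$ triangles.\\[2mm]
{\bf Theorem \ref{thm:both}} \emph{There is a constant $c>0$ such that, for $m$ sufficiently large and $m\le cn^{5/2}$,
\[
\log g(n,m)=m\log\min\{m^{1/2},\,n^3/m\}+O(m\log\log m).
\]
If in addition $m\ge n^2\log m$, then the error term is $O(m)$.}

\medskip

The \emph{simplicial complexity} $\kappa(G)$ is the least number of triangles in a complex with fundamental group $G$. Let $\mathcal G_\kappa(T)$ be the set of isomorphism classes of groups that have $\kappa(G)\le T$ and do not have $\ZZ$ as a free factor. Babenko, Balacheff and Bulteau \cite{BBB} posed the problem of estimating the size of this set.\\[2mm]
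{\bf Theorem \ref{thm:kappa}} \emph{We have $\log|\mathcal G_\kappa(T)|=\frac12T\log T+O(T\log\log T)$.}

\subsection{Prior work.}
Rudyak and Sabourau \cite[Section 5]{RS} introduced the set of fundamental groups of complexes on at most $n$ vertices in their study of systolic area. They bounded its size by the number of all $2$-complexes, which is $2^{O(n^3)}$. Newman \cite{Newman1,Newman2} realized $\exp(\Omega(n^d))$ different torsion groups in the homology of $d$-complexes on $n$ vertices. For $d=2$ this gives $\exp(\Omega(n^2))$ fundamental groups. In terms of triangles, it is proved in \cite{BBB} that
\[
\big\lfloor 2^{(T-3)/14}\big\rfloor\le|\mathcal G_\kappa(T)|\le 2^{6T\log_2T}.
\]
Both lower bounds count abelian invariants.

The exponent $5/2$ is familiar from two other settings. S\'os, Erd\H{o}s and Brown \cite{SEB} proved that $Cn^{5/2}$ triangles force a sphere, and the upper bound in Theorem \ref{thm:vertices} is a short consequence of their argument. For the random complex in which each triangle appears with probability $p$, Babson, Hoffman and Kahle \cite{BHK} proved that the fundamental group is nontrivial and hyperbolic with high probability when $p\le n^{-1/2-\eta}$, for any fixed $\eta>0$. It is trivial when $p$ is a sufficiently large multiple of $n^{-1/2}$; see \cite{LP}. The theorem of \cite{BHK} does not tell the resulting groups apart, and its range of $p$ is too small for our purpose by a factor $n^\eta$.

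\subsection{Our contributions.}
The guiding idea comes from \cite[Sections 3.3 and 4.1]{GMMP}: if free factors are ignored, then a complex can be reduced to a $2$-pure complex without free edges, and only the reduced complexes have to be enumerated. We use this idea in both directions. For the upper bound we continue the reduction until we reach pieces that we call blocks, and we count blocks by encoding each of them in two opposite orders. For the lower bound we use the freedom to add free factors in order to save vertices, a device that also appears in \cite{Newman2,FS}.

The lower bound has two main steps. First we show that a random complex with at most $cn^{5/2}$ triangles becomes aspherical after a few triangles are deleted, and that few of its $3$-cycles are then null-homotopic. Here we follow the local-to-global strategy of Gromov, as used in \cite{BHK}, and Ollivier's treatment of repeated faces \cite{Ollivier}. A concave weighting of the repeated faces allows us to reach the density $n^{-1/2}$. Next we enlarge the complex so that its abstract fundamental group remembers which $3$-cycles are null-homotopic. The new group is a graph-wreath product in the sense of \cite{KM}, and the argument is an equivariant form of the rigidity of right-angled Coxeter groups \cite{Radcliffe}.

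We do not determine the constant in the exponent of Theorem \ref{thm:vertices}.

\subsection{Organization of the paper.}
Section \ref{sec:numbers} contains two estimates for numbers of complexes. In Section \ref{sec:upper} we describe the reductions and deduce the upper bounds. In Section \ref{sec:lower} we construct the groups needed for the lower bounds and prove the three theorems. Section \ref{sec:applications} describes a typical group on $n$ vertices.

\section{Numbers of complexes of two kinds}\label{sec:numbers}

\subsection{Basic facts and notions}
Logarithms are natural, and all implied constants are absolute. We identify a finite set $W$ of triangles with the $2$-pure complex that it generates. We write $|W|$ for its number of triangles and $f_0(W)$, $f_1(W)$ for its numbers of vertices and edges. We use the following terms:
\begin{itemize}
\item the \emph{degree} of an edge is the number of triangles containing it, and an edge of degree $1$ is \emph{free};
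\item $L(W)$ is the number of free edges, and $S(W)=\sum(\deg e-2)$, the sum being over the edges of degree at least $3$;
\item the \emph{incidence graph} $I(W)$ has the edges and triangles of $W$ as its nodes, each triangle being joined to its three sides;
\item $W$ is \emph{strongly connected} if $I(W)$ is connected, and is a \emph{block} if $I(W)$ is $2$-connected.
\end{itemize}
Since $2f_1(W)-3|W|=L(W)-S(W)$, we have
\begin{equation}\label{eq:euler}
f_0(W)=\tfrac12|W|+\chi(W)+\tfrac12\big(L(W)-S(W)\big).
\end{equation}

To a complex, connected or not, we assign the stable isomorphism class of the free product of the fundamental groups of its components. This \emph{stable class} does not change if we identify two points, or if we add or delete an edge that lies in no triangle. Hence it depends only on the set of triangles.

By the uniqueness of the Grushko decomposition, each stable class contains exactly one group that does not have $\ZZ$ as a free factor, and its other members are determined by their free rank. So a stable class contains at most $n^2$ fundamental groups of complexes on at most $n$ vertices.

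\subsection{Number of blocks}
We use the $st$-numbering theorem of Lempel, Even and Cederbaum \cite{LEC}. If $s\ne t$ are nodes of a $2$-connected graph, then its nodes can be linearly ordered, from $s$ to $t$, so that every other node has an earlier neighbour and a later neighbour.

\begin{proposition}\label{prop:blocks}
There is a constant $C_1\ge1$ such that, up to isomorphism, there are at most $(C_1b)^{b/2}$ blocks with $b$ triangles.
\end{proposition}

\begin{proof}
Label the vertices of a block $W$ by $1,2,\ldots$, and let $d_v$ be the number of edges at the vertex $v$. A block has no free edges, so $\sum_vd_v=2f_1(W)\le3b$. There are at most $2^{3b}$ such sequences $(d_v)$, and we fix one of them.

Choose an $st$-numbering of $I(W)$ in which $s$ and $t$ are edges of $W$. Every triangle has one or two sides that precede it, and every edge other than $s$ is preceded by a triangle containing it. We list the triangles with the help of a queue of edges, which initially contains only $s$. In each step we remove the first edge $e$ from the queue and call it \emph{processed}. We then list, one by one, all unlisted triangles whose preceding sides are now all processed. Each of them has $e$ as a preceding side, since otherwise it would have been listed before. An edge joins the queue as soon as all triangles that contain it and precede it have been listed. By induction along the ordering, every edge is eventually processed and every triangle is listed.

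We keep a \emph{record} of this procedure. Its \emph{outline} is a word with one letter for each processed edge and one letter for each listed triangle $\tau$. The letter of $\tau$ says whether $e$ is its only preceding side and, if not, which endpoint of $e$ lies on the other one. It also says which sides of $\tau$ join the queue at this moment. Thus the outline has length at most $3b$ and uses a fixed finite alphabet. Besides the outline, we record the edge $s$ and one datum for each triangle $\tau$:
\begin{itemize}
\item If $e$ is the only preceding side, the datum is the vertex $v$ of $\tau$ opposite to $e$. Its weight is $d_v/(3b)$.
\item Otherwise let $v$ be the common vertex of the two preceding sides. The datum is the position of the other preceding side in the list of processed edges at $v$. This is a number between $1$ and $d_v$, and its weight is $1/d_v$.
\end{itemize}
The record determines $W$. Let its weight be the product of the weights of its data. Whatever has been recorded so far, the weights of the possible next data add up to at most $1$. Hence the total weight of all records is at most the number of choices for the outline and for $s$, which is $e^{O(b)}$.

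Now make a second record of $W$, using the reversed ordering. A triangle whose only preceding side is opposite to $v$ in one ordering has two preceding sides meeting at $v$ in the other. So the product of the weights of the two records is $(3b)^{-b}$, and one of them has weight at least $(3b)^{-b/2}$. It follows that there are at most $e^{O(b)}(3b)^{b/2}$ blocks.
\end{proof}

\subsection{Number of complexes that are close to a sphere}
The next estimate rests on a count of F\"uredi and Koml\'os \cite{FK}, in the form given in \cite[Lemma 2.1.23]{AGZ}. Consider the closed walks of length $k$ in the complete graph on $n$ vertices that visit exactly $t$ vertices and traverse each of their edges at least twice. If $k>2t-2$, then their number is at most
\begin{equation}\label{eq:FK}
2^kk^{3(k-2t+2)}n^t.
\end{equation}

\begin{proposition}\label{prop:count}
Let $b\ge1$ and $L,S,j\ge0$. The number of strongly connected sets $W$ of $b$ triangles on $\{1,\ldots,n\}$ with $L(W)=L$, $S(W)=S$ and $\chi(W)=2-j$ is at most
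\[
2^{92b}\,(14b)^{48(L+S+j)}\,n^{b/2+2-j+(L-S)/2}.
\]
\end{proposition}

\begin{proof}
Join two triangles of $W$ if they share an edge of degree $2$, and choose a spanning tree in each of the $s$ components of the resulting graph. If $s>1$, then each component contains a triangle with a side of degree at least $3$. There are at most $3S$ such sides, so $s\le3S+1$. Clearly also $s\le b$.

Gluing the triangles along the trees gives $s$ triangulated polygons with $b+2s$ sides in total. Their corners are labelled by vertices of $W$, and the labelled polygons determine $W$. Order the polygons, and give each an orientation and a first corner. Without the labels, there are at most $2^b4^b$ such sequences of polygons.

The boundaries of the polygons are closed walks in $W$. Together they visit all $t=f_0(W)$ vertices, and an edge that they traverse exactly once is free. Combine them into a single closed walk in the complete graph by adding at most $s$ connecting steps. This walk traverses at most $L+s$ edges exactly once. Replace each such step $xy$ by $xyxy$. Now every edge of the walk is traversed at least twice, so its length is at least $2t-2$. Make the same replacement for one more step. The final length $k$ satisfies
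\[
2t-2<k\le b+5s+2L+2\le14b,
\]
and by \eqref{eq:euler},
\[
k-2t+2\le5s+L+S+2j\le L+16S+2j+5.
\]
The labels of the corners form a subsequence of the walk, which can be selected in at most $2^k$ ways. By \eqref{eq:FK}, the number of sets $W$ is at most
\[
8^b\sum_{k\le14b}4^k\,(14b)^{15+48(L+S+j)}\,n^t.
\]
It remains to use $(14b)^{15}\le2^{60b}$ and \eqref{eq:euler}.
\end{proof}

\section{Reductions and upper bounds}\label{sec:upper}

\subsection{Complexes with at most $m$ triangles}
The following lemma strengthens the reduction to $2$-pure complexes without free faces in \cite[Section 4.1]{GMMP}.

\begin{lemma}\label{lem:reduce}
The stable class of a complex with $m$ triangles is that of a free product $\pi_1(W_1)\ast\cdots\ast\pi_1(W_k)$, where $k\ge0$ and the $W_i$ are blocks with at most $m$ triangles in total.
\end{lemma}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $W$ be the set of triangles. If $W$ has a free edge, we collapse the triangle containing it.

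Suppose next that $W$ can be partitioned into nonempty sets $W'$ and $W''$ with at most one common edge. Then $W$ is obtained by identifying vertices either in their disjoint union or in their union along that edge. Its stable class is therefore the free product of those of $W'$ and $W''$, and the induction hypothesis applies.

In the remaining case $I(W)$ is connected, and no edge of $W$ is a cut node. If a triangle $\tau$ were a cut node, then some component of $I(W)-\tau$ would contain exactly one side $e$ of $\tau$. Since $e$ is not free, it would be a cut node too. Thus $W$ is a block.
\end{proof}

\begin{corollary}\label{cor:upper}
Complexes with at most $m$ triangles have at most $(4C_1m)^{m/2}$ stable classes. Moreover, $g(n,m)\le(n^3/m)^m$ for $1\le m\le\binom n3$.
\end{corollary}

\begin{proof}
There are $2^m$ sequences of positive integers with sum at most $m$, so the first bound follows from Lemma \ref{lem:reduce} and Proposition \ref{prop:blocks}. For the second, the number of sets of at most $m$ triangles on $n$ vertices is at most $\big(e\binom n3/m\big)^m\le(n^3/m)^m$.
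\end{proof}

\subsection{Complexes on at most $n$ vertices}
Here we use the double cones of \cite{SEB}.

\begin{lemma}\label{lem:cones}
Every connected $2$-complex $K$ on $n\ge3$ vertices is homotopy equivalent to the wedge of a subcomplex with at most $n^{5/2}/3$ triangles and at most $n^3$ copies of $S^2$.
\end{lemma}

\begin{proof}
Let $K'$ be minimal among the subcomplexes that contain the $1$-skeleton of $K$ and whose inclusion induces an isomorphism on $\pi_1$. The other triangles of $K$ are attached along loops that are null-homotopic in $K'$, so each contributes a copy of $S^2$.

For vertices $u\ne v$, the intersection of their links in $K'$ is a forest. Indeed, the two cones over a cycle would form a sphere, and one of its triangles could be deleted. Counting pairs of triangles with a common side, we get
\[
\sum_e\binom{\deg e}2\le\binom n2n.
\]
Let $d$ be the average of $\deg e$ over all $\binom n2$ pairs of vertices. By convexity $d(d-1)\le2n$, and so $d\le2\sqrt n$. The number of triangles of $K'$ is $\frac d3\binom n2\le n^{5/2}/3$.
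\end{proof}

\section{Complexes with many different groups}\label{sec:lower}

\subsection{Thin complexes}
Let $n$ be sufficiently large, and put
\[
\eps=\frac1{\log n},\qquad\theta=\frac1{\sqrt{\log n}},\qquad M=\lceil\log^3n\rceil.
\]
A $2$-complex $Y$ on $\{1,\ldots,n\}$ is \emph{thin} if every set $W$ of at most $M$ of its triangles satisfies
\begin{equation}\label{eq:thin}
S(W)+\eps|W|\le(1+\theta)L(W).
\end{equation}
An \emph{obstruction} is a set of at most $M$ triangles on $\{1,\ldots,n\}$ that violates \eqref{eq:thin} and is inclusion-minimal with this property. Thus $Y$ is thin exactly when it contains no obstruction.

A \emph{diagram} $D$ over $Y$ is a finite collection of copies of triangles of $Y$ in which some of the sides are glued in pairs, where paired sides lie over the same edge of $Y$. We write $|D|$ for its number of triangles and $\ell(D)$ for its number of unglued sides. The diagram is \emph{reduced} if paired sides always belong to copies of different triangles. It is \emph{planar} if its dual graph, which has a node for each triangle and an edge for each gluing, is planar.

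\begin{lemma}\label{lem:local}
If $D$ is a reduced diagram over a thin complex and $|D|\le M$, then $\eps|D|\le4\ell(D)$.
\end{lemma}

\begin{proof}
Let $\mu(\sigma)$ be the number of copies of the triangle $\sigma$ in $D$. For an edge $e$, let $\mu_1(e)\ge\mu_2(e)\ge\cdots$ be the values of $\mu$ on the triangles containing $e$, followed by zeros. Let $\ell_e$ be the number of unglued sides over $e$. Since $D$ is reduced,
\begin{equation}\label{eq:mult}
\mu_1(e)\le\ell_e+\sum_{i\ge2}\mu_i(e).
\end{equation}

Put $W_k=\{\sigma:\mu(\sigma)\ge k\}$ for $k\ge1$. The edge $e$ is free in $W_k$ exactly when $\mu_2(e)<k\le\mu_1(e)$. Its contribution to $S(W_k)$ is the number of $i\ge3$ with $\mu_i(e)\ge k$. Let $\varphi(x)=x^{1-\theta}$. We apply \eqref{eq:thin} to $W_k$, multiply by $\varphi(k)-\varphi(k-1)$, and sum over $k$. This gives
\begin{equation}\label{eq:levels}
\eps\sum_\sigma\varphi(\mu(\sigma))\le\sum_e\Big[(1+\theta)\big(\varphi(\mu_1)-\varphi(\mu_2)\big)-\sum_{i\ge3}\varphi(\mu_i)\Big],
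\end{equation}
where $\mu_i=\mu_i(e)$.

The function $x\mapsto\varphi(\mu_2+x)-\varphi(\mu_2)$ is increasing, concave and zero at $0$, hence subadditive. Its value at $\ell_e$ is at most $\varphi(\ell_e)\le\ell_e$. For $i\ge3$ we have $\mu_i\le\mu_2$, so its value at $\mu_i$ is at most
\[
\varphi(2\mu_i)-\varphi(\mu_i)=(2^{1-\theta}-1)\varphi(\mu_i)\le(1-\theta)\varphi(\mu_i).
\]
By \eqref{eq:mult} we obtain
\[
\varphi(\mu_1)-\varphi(\mu_2)\le\ell_e+(1-\theta)\sum_{i\ge3}\varphi(\mu_i).
\]
As $(1+\theta)(1-\theta)\le1$, the right side of \eqref{eq:levels} is at most $2\ell(D)$. The left side is at least $\eps M^{-\theta}|D|$, and $M^\theta\le2$ for large $n$.
\end{proof}

To pass to large diagrams we use a theorem of Lipton and Tarjan \cite[Theorem 2]{LT}. There is a constant $a$ such that every planar graph with $N$ nodes has a set of at most $aN/\sqrt M$ nodes whose removal leaves only components with at most $M$ nodes.

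\begin{proposition}\label{prop:thin}
Let $Y$ be a connected thin complex.
\begin{itemize}
\item[(a)] Every reduced planar diagram $D$ over $Y$ satisfies $|D|\le8\ell(D)\log n$.
\item[(b)] The group $\pi_1(Y)$ is torsion-free.
\item[(c)] If $\tau\notin Y$ is a triangle whose boundary is a null-homotopic loop in $Y$, then there is an obstruction $W$ with $\tau\in W$ and $W\setminus\{\tau\}\subseteq Y$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Apply the theorem of Lipton and Tarjan to the dual graph, and undo all gluings of the selected triangles. This cuts $D$ into diagrams with at most $M$ triangles each, and it creates at most $6a|D|/\sqrt M$ new unglued sides. Lemma \ref{lem:local} gives
\[
\eps|D|\le4\ell(D)+24a|D|/\sqrt M.
\]
For large $n$ we have $24a/\sqrt M\le\eps/2$, and (a) follows.

(b) By (a) there is no reduced spherical diagram over $Y$, that is, $Y$ is diagrammatically reducible. Such complexes are aspherical \cite{Gersten}, and the fundamental group of a finite aspherical complex has no torsion.

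(c) Van Kampen's lemma provides a reduced disc diagram $D$ for $\partial\tau$. The three edges of $\partial\tau$ are distinct, so $D$ has exactly three unglued sides, one over each of them. By (a), $|D|\le24\log n<M$. Let $W_0$ consist of $\tau$ and the triangles that occur in $D$. Since $D$ is reduced, $W_0$ has no free edge. Hence it violates \eqref{eq:thin} and contains an obstruction. This obstruction contains $\tau$, because $Y$ is thin.
\end{proof}

\subsection{Number of thin complexes}

\begin{lemma}\label{lem:obstructions}
If $0<p\le2^{-95}n^{-1/2}$, then
\[
\sum_W|W|\,p^{|W|}\le2^{191}p^2n^3,
\]
where $W$ ranges over all obstructions.
\end{lemma}

\begin{proof}
Let $W$ be an obstruction, and write $b=|W|$, $L=L(W)$, $S=S(W)$. A single triangle satisfies \eqref{eq:thin}, so $b\ge2$. Both sides of \eqref{eq:thin} are additive over the components of $I(W)$, so by minimality $W$ is strongly connected. Every nonempty proper subset of $W$ satisfies \eqref{eq:thin} and therefore has a free edge. Hence $W$ minus a triangle carries no $2$-cycle, the second Betti number of $W$ is at most $1$, and $\chi(W)=2-j$ with $j\ge0$.

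Multiplying $(1+\theta)L-S<\eps b$ by $2/(2+\theta)$, we get
\[
L-S<\eps b-\tfrac\theta3(L+S).
\]
Put $y=2^{93}p\sqrt n\le\frac14$ and $\rho=(14M)^{48}n^{-\theta/6}$. Then $\rho\le\frac12$ for large $n$, and $n^{\eps/2}<2$. By Proposition \ref{prop:count}, the sum of $p^{|W|}$ over the obstructions with given $b,L,S,j$ is at most $n^2y^b\rho^{L+S+j}$. The sum in the statement is therefore at most
\[
8n^2\sum_{b\ge2}by^b\le32n^2y^2=2^{191}p^2n^3.\qedhere
\]
\end{proof}

For a complex $Y$ with complete $1$-skeleton, let $\cl(Y)$ be the set of all triples of vertices that span a null-homotopic $3$-cycle in $Y$.

\begin{proposition}\label{prop:many}
Let $1\le m\le2^{-98}n^{5/2}$. As $Y$ ranges over the thin complexes on $\{1,\ldots,n\}$ with complete $1$-skeleton and at most $m$ triangles, $\cl(Y)$ takes at least $(n^3/m)^me^{-O(m)}$ different values.
\end{proposition}

\begin{proof}
Let $X$ be a uniformly random set of $m$ triangles, and put $p=m/\binom n3$. Then $p\le7m/n^3\le2^{-95}n^{-1/2}$. A given set of $b$ triangles lies in $X$ with probability at most $p^b$.

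Let $N(X)$ be the set of all triangles $\tau$ for which some obstruction $W$ satisfies $\tau\in W$ and $W\setminus\{\tau\}\subseteq X$. By Lemma \ref{lem:obstructions}, the expectation of $|N(X)|$ is $O(pn^3)=O(m)$, and that of $|X\cap N(X)|$ is $O(p^2n^3)=O(pm)$. By Markov's inequality, at least half of all sets $X$ satisfy
\begin{equation}\label{eq:good}
|N(X)|\le C_2m\qquad\text{and}\qquad|X\cap N(X)|\le C_2pm,
\end{equation}
where $C_2$ is an absolute constant.

For such an $X$, let $Y$ be the complex with complete $1$-skeleton whose set of triangles is $X\setminus N(X)$. It contains no obstruction, so it is thin. By Proposition \ref{prop:thin}(c) we have $\cl(Y)\subseteq X\cup N(X)$, and so $|\cl(Y)|\le(C_2+1)m$.

The set $X$ is the union of a subset of $\cl(Y)$ and at most $C_2pm$ further triangles. Hence a given value of $\cl(Y)$ arises from at most
\[
2^{(C_2+1)m}\,n^{3C_2pm}=e^{O(m)}
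\]
sets $X$ satisfying \eqref{eq:good}. There are at least $\frac12(n^3/7m)^m$ such sets, and the claim follows.
\end{proof}

\subsection{Recovering the complex from a group}
Different sets $\cl(Y)$ might still give isomorphic groups, so we enlarge the group. Let $Y$ be a $2$-complex on $\{1,\ldots,n\}$ with complete $1$-skeleton and torsion-free fundamental group. Form $Y^+$ by adding a vertex $0$ and the edges $01,\ldots,0n$. The group $G=\pi_1(Y^+)\cong\pi_1(Y)\ast F_{n-1}$ is torsion-free, and $\cl(Y^+)=\cl(Y)$.

Let $\Lambda$ be the $1$-skeleton of the universal cover of $Y^+$. Its $3$-cycles are precisely the lifts of the members of $\cl(Y)$. Consider the right-angled Coxeter group
\[
R=\big\langle\,s_x\ (x\text{ a vertex of }\Lambda)\ \big|\ s_x^2,\ [s_x,s_y]\ (xy\text{ an edge of }\Lambda)\,\big\rangle.
\]
The deck group $G$ permutes the generators of $R$, and we define
\[
H(Y)=R\rtimes G.
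\]

\begin{proposition}\label{prop:rigid}
The group $H(Y)$ is freely indecomposable and is not isomorphic to $\ZZ$. If $H(Y)\cong H(Y')$, then some permutation of $\{0,\ldots,n\}$ maps $\cl(Y)$ onto $\cl(Y')$.
\end{proposition}

\begin{proof}
Suppose that $H(Y)$ acts on a tree without inversions and with trivial edge stabilizers. Each involution $s_x$ fixes exactly one vertex, and commuting involutions fix the same one. Since $\Lambda$ is connected, $R$ fixes exactly one vertex. As $R$ is normal, $H(Y)$ fixes this vertex too. So $H(Y)$ is not a nontrivial free product. It has torsion, so it is not $\ZZ$.

We now reconstruct $\Lambda$ and the action of $G$ from the abstract group. Since $G$ is torsion-free, $R$ is the subgroup generated by the torsion elements of $H(Y)$. Its abelianization $V$ is the $\ZZ_2$-vector space whose basis is the vertex set of $\Lambda$. The quotient $H(Y)/R=G$ acts on $V$ by permuting this basis.

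Every finite subgroup of a right-angled Coxeter group is conjugate into the subgroup generated by a clique \cite{Davis}. This also applies to $R$, since a finite subgroup involves only finitely many generators. Thus the maximal images of finite subgroups in $V$ are the coordinate subspaces spanned by the maximal cliques of $\Lambda$.

We claim that each vertex $x$ is the intersection of the maximal cliques containing it. Let $y\ne x$. If $y$ is not adjacent to $x$, then it lies in none of these cliques. If it is adjacent, let $u,v$ be the images of $x,y$ in $Y^+$, and choose a third vertex $w$ so that $0\in\{u,v,w\}$. Then $uvw\notin\cl(Y)$, so the neighbour $z$ of $x$ over $w$ is not adjacent to $y$. A maximal clique containing $x$ and $z$ misses $y$, which proves the claim.

It follows that the minimal nonzero intersections of the above subspaces are the coordinate axes of $V$. This recovers the vertices of $\Lambda$. Two distinct vertices are adjacent exactly when their sum is the image of a torsion element. Hence an isomorphism $H(Y)\to H(Y')$ induces a graph isomorphism $\Lambda\to\Lambda'$ that is equivariant with respect to an isomorphism $G\to G'$. It maps $3$-cycles to $3$-cycles, and on the orbits of vertices it induces the required permutation.
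\end{proof}

\begin{proposition}\label{prop:realize}
Suppose that $n\ge16$ and that $Y$ has $m$ triangles. Then
\[
\kappa(H(Y))\le m+24(n+1)^2.
\]
Moreover, for some $r$, the group $H(Y)\ast F_r$ is the fundamental group of a complex with at most $40(n+1)$ vertices and at most $m+24(n+1)^2$ triangles.
\end{proposition}

\begin{proof}
At each vertex $v$ of $Y^+$ attach a copy $P_v$ of the $6$-vertex triangulation of $\RR P^2$. Choose a $3$-cycle $\alpha_v$ through $v$ that generates $\pi_1(P_v)$. For each edge $e$ of $Y^+$, directed from $u$ to $v$ with $u<v$, attach a disc along the loop
\[
\alpha_u\,e\,\alpha_v\,e^{-1}\alpha_u^{-1}e\,\alpha_v^{-1}e^{-1},
\]
which has length $16$. Call the resulting space $Z$.

There is a retraction of $Z$ onto $Y^+$. The cover of $Z$ that corresponds to its kernel is the universal cover of $Y^+$, with a projective plane at every vertex and a disc at every edge. Its fundamental group is $R$, and the deck group permutes the generators. Hence $\pi_1(Z)=H(Y)$.

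Let $x_1,\ldots,x_{16}$ be the consecutive vertices of the attaching loop. Triangulate the disc with $17$ \emph{new} vertices $z_1,\ldots,z_{16},z_0$ and the $48$ triangles
\[
x_ix_{i+1}z_i,\qquad x_{i+1}z_iz_{i+1},\qquad z_iz_{i+1}z_0,
\]
where $i$ runs cyclically through $1,\ldots,16$. Since $x_i\ne x_{i+1}$, this makes $Z$ a simplicial complex. Its number of triangles is $m+10(n+1)+48\binom{n+1}2\le m+24(n+1)^2$.

It remains to save vertices. Choose a prime $q$ with $n+1\le q\le2(n+1)$. Put $\lambda_i=1$ for the four indices $i$ at which the step $x_ix_{i+1}$ runs along $e$. Give the other thirteen indices the distinct values $\lambda_i\in\{2,\ldots,14\}$, in the same way for all discs. No two steps along $e$ are consecutive, so adjacent new vertices have different values of $\lambda_i$. Give the vertex $z_i$ of the disc at $u<v$ the name
\[
(i,\ u+\lambda_iv\bmod q),
\]
and identify new vertices that have the same name. The two ends of an edge are never identified.

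No two edges are identified either, because the image of an edge with a new endpoint determines its disc. If both endpoints are new, their names give two independent linear equations for $u,v$ modulo $q$. Otherwise the edge joins some $z_i$ to a vertex of a unique plane $P_w$. If $\lambda_i=1$, then $w$ is one of $u,v$, and the name gives the other. If $\lambda_i\ne1$, then the index $i$ tells us whether $w=u$ or $w=v$, and again the name gives the other.

The quotient is therefore a simplicial complex, obtained from $Z$ by identifying finitely many points and nothing else. Its fundamental group is $H(Y)\ast F_r$ for some $r$, and it has at most $6(n+1)+17q\le40(n+1)$ vertices.
\end{proof}

\subsection{The resulting counts}

\begin{theorem}\label{thm:both}
There is a constant $c>0$ such that, for $m$ sufficiently large and $m\le cn^{5/2}$,
\[
\log g(n,m)=m\log\min\{m^{1/2},\,n^3/m\}+O(m\log\log m).
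\]
If in addition $m\ge n^2\log m$, then the error term is $O(m)$.
\end{theorem}

\begin{proof}
The upper bound, with error $O(m)$, is Corollary \ref{cor:upper}. For the lower bound take $c=2^{-98}50^{-5/2}$ and put
\[
n_0=\min\big\{n,\sqrt{m/\log m}\,\big\},\qquad n_1=\lfloor n_0/40\rfloor-1,\qquad m_1=m-24(n_1+1)^2.
\]
For large $m$ the number $n_1$ is large, and we have
\[
n_1\ge n_0/50,\qquad m-m/\log m\le m_1\le2^{-98}n_1^{5/2}.
\]
Proposition \ref{prop:many} gives $(n_1^3/m_1)^{m_1}e^{-O(m)}$ thin complexes $Y$ on $n_1$ vertices, each with at most $m_1$ triangles, whose sets $\cl(Y)$ are different. Their fundamental groups are torsion-free by Proposition \ref{prop:thin}(b), so the groups $H(Y)$ are defined.

By Proposition \ref{prop:rigid}, these groups do not have $\ZZ$ as a free factor, and at most $(n_1+1)!=e^{O(m)}$ of the complexes give the same group. By Proposition \ref{prop:realize}, their stable classes are counted by $g(n,m)$. Therefore
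\[
\log g(n,m)\ge m_1\log(n_1^3/m_1)-O(m)\ge m\log(n_0^3/m)-O(m).
\]
Finally, $n_0^3/m=\min\{n^3/m,\ m^{1/2}(\log m)^{-3/2}\}$, and $n_0=n$ when $m\ge n^2\log m$.
\end{proof}

\begin{theorem}\label{thm:vertices}
The number of isomorphism classes of fundamental groups of connected simplicial complexes on at most $n$ vertices is
\[
\exp\big(\Theta(n^{5/2}\log n)\big).
\]
The same holds for the number of homotopy types of connected $2$-dimensional complexes on at most $n$ vertices.
\end{theorem}

\begin{proof}
The fundamental group depends only on the $2$-skeleton. So it suffices to bound the number of groups from below and the number of homotopy types from above. Theorem \ref{thm:both} with $m=\lfloor cn^{5/2}\rfloor$ gives at least $\exp\big((\frac c2-o(1))n^{5/2}\log n\big)$ groups.

By Lemma \ref{lem:cones}, a homotopy type is specified by a graph, a set of at most $n^{5/2}/3$ triangles, and a number of spheres that is at most $n^3$. This leaves at most $\exp\big((\frac16+o(1))n^{5/2}\log n\big)$ possibilities.
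\end{proof}

\begin{theorem}\label{thm:kappa}
We have $\log|\mathcal G_\kappa(T)|=\frac12T\log T+O(T\log\log T)$.
\end{theorem}

\begin{proof}
Different members of $\mathcal G_\kappa(T)$ lie in different stable classes, so the upper bound follows from Corollary \ref{cor:upper}. For the lower bound take $n=m=T$ in the proof of Theorem \ref{thm:both}. The groups $H(Y)$ counted there belong to $\mathcal G_\kappa(T)$ by Propositions \ref{prop:rigid} and \ref{prop:realize}.
\end{proof}

\section{Further applications}\label{sec:applications}

\subsection{Vertices and triangles}
The Karoubi--Weibel invariant $\KW(G)$ of Babenko and Moulla is the least number of vertices of a complex with fundamental group $G$; see \cite{GMMP}. The obvious comparison with simplicial complexity is $\kappa(G)\le\binom{\KW(G)}3$. The correct exponent is $5/2$, and it is attained by almost all groups.

\begin{corollary}
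Every finitely presented group satisfies $\kappa(G)\le\frac13\KW(G)^{5/2}$. There is a constant $c'>0$ such that, among the groups with $\KW(G)\le n$, the proportion of those with $\kappa(G)\ge c'n^{5/2}$ tends to $1$ as $n\to\infty$.
\end{corollary}

\begin{proof}
The inequality follows from Lemma \ref{lem:cones}. Each stable class contains at most $n^2$ groups with $\KW(G)\le n$. So by Corollary \ref{cor:upper}, at most $\exp\big((\frac54c'+o(1))n^{5/2}\log n\big)$ of these groups have $\kappa(G)<c'n^{5/2}$. For $c'<2c/5$ this is negligible compared to the lower bound in the proof of Theorem \ref{thm:vertices}.
\end{proof}

\subsection{Nonpositively curved complexes}
A $2$-complex made of equilateral triangles is nonpositively curved when its vertex links have girth at least $6$. Such complexes cannot account for the logarithmic factor in Theorem \ref{thm:vertices}.

\begin{corollary}
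Among the groups with $\KW(G)\le n$, only a proportion $\exp(-\Omega(n^{5/2}\log n))$ are fundamental groups of $2$-complexes on at most $n$ vertices whose vertex links contain no $4$-cycle.
\end{corollary}

\begin{proof}
Kleitman and Winston \cite{KlWi} proved that there are $2^{O(n^{3/2})}$ graphs without $4$-cycles on $n$ labelled vertices. A $2$-complex is determined by its vertex links, so there are $2^{O(n^{5/2})}$ complexes of this kind. Now apply Theorem \ref{thm:vertices}.
\end{proof}

\begin{remark}
Our arguments place the logarithm of the number of groups on $n$ vertices, divided by $n^{5/2}\log n$, between a very small positive constant and $\frac16+o(1)$. We do not know whether this ratio converges.
\end{remark}

\end{document}
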